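\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}{\mathfrak{g}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Gal}{Gal}

\title{Logarithmic Differentials and a Family of Function Fields with Many Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be an algebraically closed field of odd characteristic $p$, let $q$ be a power of $p$, and let $m$ be a positive integer prime to $p$. Let $K=\K(x,s,z)$ be the function field given by $z^q+z=x^m$ and $s^q+s=x^{-m}$. Korchm\'aros, Montanucci and Speziali proved that $\aut_\K(K)=\Delta\rtimes D$, with $\Delta$ elementary abelian of order $q^2$ and $D$ dihedral of order $2m(q-1)$. Their proof depends on the Feit--Thompson theorem and on the classification of the simple groups of $2$-rank two. We give a short proof which needs no structure theory of finite groups and does not assume the case $m=1$. Since the $p$-rank of $K$ is independent of $m$, the holomorphic logarithmic differentials of $K$ span a space with an explicit monomial basis, and the automorphisms can be read off from the orders of vanishing in that space.
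\end{abstract}

\section{Introduction}
\label{intr}
A function field $L$ of one variable over $\K$ with genus $\gen(L)\geq 2$ has a finite automorphism group $\aut_\K(L)$. In positive characteristic this group can be far larger than the Hurwitz bound allows; see \cite[Chapter 11]{HKT}. When $L$ is ordinary and $p$ is odd, its solvable subgroups have order at most $34(\gen(L)+1)^{3/2}$ by \cite{KM}.

The exponent $3/2$ is attained by the members with $m=1$ of the family
\begin{equation}
\label{defK}
K=\K(x,s,z),\qquad z^q+z=x^m,\qquad s^q+s=x^{-m}.
\end{equation}
Korchm\'aros, Montanucci and Speziali \cite{KMS}, who attribute the construction to Stichtenoth, introduce $K$ as the Galois closure of $F|H$, where $F=\K(x,y)$ with $y^q+y=x^m+x^{-m}$ and $H=\K(x^{m(q-1)})$. Their main result \cite[Theorem 5.1]{KMS} determines $\aut_\K(K)$. It is proved by analysing the minimal normal subgroups, with the help of Nakajima's bound, Dickson's classification, the Feit--Thompson theorem and the classification of simple groups of $2$-rank two. The case $m=1$ is used as an input. We know of no other proof for general $m$.

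For $m=1$, $K$ is the Artin--Mumford function field, whose automorphism group was found in \cite{VM} for $q=p$ and in \cite{KMam} for every $q$; see also \cite{MZ}. The earlier work closest to ours is Fukasawa's elementary treatment of this case \cite{Fu}. He shows that the zeros and poles of $x$ are the only places where no holomorphic differential has order $q-1$, a fact that he credits to Boseck \cite{Bo} and Garcia \cite{Ga}. He then linearizes the automorphisms by means of a complete linear series in projective $3$-space, following \cite{KMam}.

We keep his first step, but apply it to the span of the holomorphic \emph{logarithmic} differentials. This space is invariant under all automorphisms and turns out not to depend on $m$ (Proposition \ref{log}), so that all values of $m$ are handled at once. The projective model is not needed either, because the differential of highest order at one place already recovers the function $z$.

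Section \ref{closure} describes $K$ and its evident automorphisms, Section \ref{diff} computes the logarithmic differentials, and Section \ref{mains} proves the theorem for all odd $q$ and all $m$ prime to $p$. For $q=3$, the statement in \cite{KMS} has to be read as one about the field (\ref{defK}), on which its proof is carried out, since $F|H$ is then already Galois; see Remark \ref{three}. In Section \ref{quot} the same proof is applied to some subcovers of $K$.

\section{Background and Preliminary Results}
\label{back}
Let $L$ be a function field of one variable over $\K$, with genus $\gen(L)$ and $p$-rank $\gamma(L)$. Our general references are \cite{HKT,St}. A nonzero differential of $L$ has a divisor of degree $2\gen(L)-2$, and the holomorphic differentials form a space of dimension $\gen(L)$. Put
$$\Lambda(L)=\text{the $\K$-span of the holomorphic differentials of the form $df/f$, $f\in L^*$}.$$
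By its definition, $\Lambda(L)$ is invariant under $\aut_\K(L)$. In a finite separable extension $L'|L$, the differentials of $L$ embed in those of $L'$ and holomorphic ones stay holomorphic. Hence $\Lambda(L)\subseteq\Lambda(L')$.

We use two classical facts on the $p$-rank. For the first see \cite[\S\S 9--11]{Se}, and for the second see \cite{Su} or \cite[Theorem 11.62]{HKT}.

\begin{lemma}[Hasse--Witt, Cartier]
\label{HW}
$\dim_\K\Lambda(L)=\gamma(L)$.
\end{lemma}

\begin{lemma}[Deuring--Shafarevich formula]
\label{DS}
If $S$ is a finite $p$-subgroup of $\aut_\K(L)$ whose short orbits on the places of $L$ have lengths $\ell_1,\ldots,\ell_k$, then
$$\gamma(L)-1=|S|(\gamma(L^S)-1)+\sum_{i=1}^k(|S|-\ell_i).$$
\end{lemma}

We also recall how places behave in Artin--Schreier extensions.

\begin{lemma}
\label{AS}
Let $T$ be a separable additive polynomial of degree $n$ over $\K$, and let $T(w)=f$, where $f\in L$ has a pole of order prime to $p$. Then $[L(w):L]=n$, and every such pole is totally ramified in $L(w)$. A place $P$ which is not a pole of $f$ splits into $n$ places, at which $w$ takes as values the $n$ roots of $T(X)=f(P)$.
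\end{lemma}
\begin{proof}
Above such a pole $P$ we have $n\ord(w)=e\ord_P(f)$, where $e$ is the ramification index. Thus $n$ divides $e$. The last claim is Kummer's theorem \cite[Theorem 3.3.7]{St}.
\end{proof}

\section{The Galois closure of $F|H$}
\label{closure}
Throughout, $K$ is the field (\ref{defK}), $E=\{a\in\K\mid a^q+a=0\}$, and $\omega=dx/x$. The set of all zeros and poles of $x$ in $K$ is denoted by $\Omega$.

\begin{lemma}
\label{places}
The degree of $K|\K(x)$ is $q^2$, and the following hold.
\begin{itemize}
\item[\rm(i)] The function $x$ has exactly $q$ zeros $P_a$, $a\in E$. At $P_a$,
$$\ord(x)=q,\quad \ord(s)=-m,\quad \ord(z-a)=qm,\quad \ord(\omega)=(q-1)m-1.$$
The same is true of the poles of $x$, with $(x,s,z)$ replaced by $(1/x,z,s)$.
\item[\rm(ii)] A place $P\notin\Omega$ is unramified over $\K(x)$, $\ord_P(\omega)=0$, and both $s-s(P)$ and $z-z(P)$ are local parameters at $P$.
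\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{AS}, the zero of $x$ splits in $\K(x,z)$ into $q$ places, where $z$ takes the values $a\in E$. Each is a pole of $x^{-m}$ of order $m$, and so is totally ramified in $K$. This gives the degree, the places $P_a$, and $\ord(x)=q$. The orders of $s$ and $z-a$ follow from $s^q+s=x^{-m}$ and $(z-a)^q+(z-a)=x^m$. Differentiation of (\ref{defK}) gives
\begin{equation}
\label{dsdz}
ds=-mx^{-m}\omega,\qquad dz=mx^m\omega.
\end{equation}
As $p\nmid m$, we have $\ord(ds)=-m-1$ at $P_a$, whence $\ord(\omega)=qm-m-1$. The poles of $x$ are treated symmetrically.

If $P\notin\Omega$, then Lemma \ref{AS} shows that $s$ and $z$ are regular at $P$ and that $P$ is unramified over $\K(x)$. Thus $\ord_P(\omega)=0$, and $\ord_P(ds)=\ord_P(dz)=0$ by (\ref{dsdz}).
\end{proof}

For $\alpha,\beta\in E$ and $v\in\K$ with $v^m\in\F_q^*$, the substitutions
$$\varphi_{\alpha,\beta,v}:(x,s,z)\mapsto(vx,\,v^{-m}s+\alpha,\,v^mz+\beta),\qquad \xi:(x,s,z)\mapsto(1/x,z,s)$$
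preserve (\ref{defK}), and so are automorphisms of $K$. The $\varphi_{\alpha,\beta,1}$ form an elementary abelian group $\Delta$ of order $q^2$, and therefore $\Delta=\Gal(K|\K(x))$. The $\varphi_{0,0,v}$ form a cyclic group $C$ of order $m(q-1)$, which is inverted by the involution $\xi$. The dihedral group $C\rtimes\langle\xi\rangle$ preserves $\K(x)$ and acts faithfully on it, so it normalizes $\Delta$ and meets $\Delta$ trivially. We obtain the group
$$G=\Delta\rtimes(C\rtimes\langle\xi\rangle)$$
of order $2q^2m(q-1)$. It is transitive on $\Omega$, since $\Delta$ is transitive on the zeros of $x$ and $\xi$ exchanges them with the poles.

The element $y=s+z$ satisfies $y^q+y=x^m+x^{-m}$, so we may regard $F=\K(x,y)$ as a subfield of $K$.

\begin{proposition}
\label{gal}
If $q>3$, then $K$ is the Galois closure of $F|H$.
\end{proposition}
\begin{proof}
The group $\Delta\rtimes C$ fixes $H$ elementwise and has order $[K:H]$, so $K|H$ is Galois. Choose $v$ with $\lambda=v^m\in\F_q^*\setminus\{\pm1\}$. Then $s$ and $z$ are linear combinations of $y$ and its conjugate $\varphi_{0,0,v}(y)=\lambda^{-1}s+\lambda z$.
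\end{proof}

\begin{rem}
\label{three}
For $q=3$, the $6m$ maps $(x,y)\mapsto(vx,v^my+\alpha)$ with $v^{2m}=1$ and $\alpha\in E$ show that $F|H$ is Galois. The conclusion of Theorem \ref{mr} fails for $F$. Indeed, Lemmas \ref{DS} and \ref{AS} give $\gamma(F)=2$. For a group $S$ of order $9$, Lemma \ref{DS} would then express $10-9\gamma(F^S)$ as a sum of $6$'s and $8$'s, which is impossible.
\end{rem}

\section{Some differentials of $K$}
\label{diff}
Let $B$ be the $\K$-span of the monomials $s^iz^j$ with $0\le i,j\le q-2$. By Lemma \ref{places}, at the zero $P_0$ of $z$,
\begin{equation}
\label{orders}
\ord_{P_0}(s^iz^j\omega)=m\bigl(qj+(q-1-i)\bigr)-1,\qquad 0<q-1-i<q.
\end{equation}
These numbers are non-negative and pairwise distinct. Hence $\dim B=(q-1)^2$, and the order at $P_0$ of a nonzero element of $B\omega$ is the least order of a monomial occurring in it.

The space $B\omega$ is clearly $G$-invariant. Its elements are regular at $P_0$, hence on all of $\Omega$, and they are regular elsewhere by Lemma \ref{places}(ii). So they are holomorphic.

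\begin{proposition}
\label{log}
$\Lambda(K)=B\omega$.
\end{proposition}
\begin{proof}
By Lemma \ref{places}, $\Delta$ has exactly two short orbits, each of length $q$. Lemma \ref{DS} gives $\gamma(K)-1=-q^2+2(q^2-q)$. Thus, by Lemma \ref{HW}, for every $m$ we have
$$\dim\Lambda(K)=(q-1)^2=\dim B\omega.$$

If $m=1$, then $2\gen(K)-2=\deg\Div(\omega)=2q(q-2)$, that is, $\gen(K)=(q-1)^2$. Therefore both $\Lambda(K)$ and $B\omega$ are the full space of holomorphic differentials.

For arbitrary $m$, the subfield $K_1=\K(x^m,s,z)$ is the field (\ref{defK}) for the exponent $1$, with $x^m$ in the role of $x$, and $d(x^m)/x^m=m\omega$. As $K|K_1$ is separable, $B\omega=\Lambda(K_1)\subseteq\Lambda(K)$. The dimensions agree, so equality holds.
\end{proof}

The next argument is that of \cite[Lemma 2]{Fu}, applied to $\Lambda(K)$.

\begin{lemma}
\label{inv}
Every automorphism of $K$ preserves $\Omega$.
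\end{lemma}
\begin{proof}
It suffices to show that $\Omega$ is the set of places at which no element of $\Lambda(K)=B\omega$ has order $q-1$. If $P\notin\Omega$, then
$$(s-s(P))\,(z-z(P))^{q-2}\,\omega$$
lies in $B\omega$, as $q\ge3$, and has order $q-1$ at $P$ by Lemma \ref{places}(ii). At $P_0$, none of the numbers (\ref{orders}) is congruent to $-1$ modulo $q$, because $p\nmid m$. So the order $q-1$ does not occur at $P_0$, nor anywhere in its $G$-orbit $\Omega$.
\end{proof}

\section{Main result}
\label{mains}
\begin{theorem}[{\cite[Theorem 5.1]{KMS}}]
\label{mr}
For every power $q$ of the odd prime $p$ and every positive integer $m$ prime to $p$,
$$\aut_\K(K)=\Delta\rtimes(C\rtimes\langle\xi\rangle),$$
where $\Delta$ is elementary abelian of order $q^2$, $C$ is cyclic of order $m(q-1)$, and $\xi$ is an involution inverting $C$.
\end{theorem}
\begin{proof}
Let $\sigma\in\aut_\K(K)$. By Lemma \ref{inv} and the transitivity of $G$ on $\Omega$, we may multiply $\sigma$ by an element of $G$ and assume that it fixes $P_0$.

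The divisor of $\omega$ is a multiple of $\sum_{P\in\Omega}P$, so $\sigma(\omega)$ is a constant multiple of $\omega$. By Proposition \ref{log}, $\sigma(B)=B$. By (\ref{orders}), the nonzero elements of $B$ of highest order at $P_0$ are the constant multiples of $z^{q-2}$. Hence $(\sigma(z)/z)^{q-2}$ is constant, and
$$\sigma(z)=\lambda z\quad\text{for some }\lambda\in\K^*.$$
Thus $\sigma$ permutes the poles of $z$, which are the poles of $x$. It then also permutes the remaining places of $\Omega$, which are the zeros of $x$. By Lemma \ref{places}(i) it preserves $\Div(x)$, so that $\sigma(x)=vx$ with $v\in\K^*$.

Applying $\sigma$ to $z^q+z=x^m$, we get $\lambda^qz^q+\lambda z=v^m(z^q+z)$. Hence $\lambda^q=\lambda=v^m$, and $v^m\in\F_q^*$. Now $\varphi_{0,0,v}^{-1}\,\sigma$ fixes $x$, so it lies in $\Gal(K|\K(x))=\Delta$. Therefore $\sigma\in G$.
\end{proof}

\section{Some Galois subcovers of $K$}
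\label{quot}
The particular shape of the polynomial $X^q+X$ mattered only in the last step. In this section $p=2$ is allowed. Let $T=\sum_i c_iX^{p^i}\in\K[X]$ have degree $n\geq3$, with $c_0\neq0$. Put $\bar q=p^d$, where $d=\gcd\{i\mid c_i\neq0\}$.

\begin{proposition}
\label{additive}
Let $K_T=\K(x,s,z)$ with $T(z)=x^m$ and $T(s)=x^{-m}$, where $p\nmid m$. Then $\aut_\K(K_T)$ is the semidirect product of a normal elementary abelian subgroup of order $n^2$ and a dihedral group of order $2m(\bar q-1)$.
\end{proposition}
\begin{proof}
Let $E$ be the set of roots of $T$, and define $\xi$ and $\varphi_{\alpha,\beta,v}$ as before, now with $v^m\in\F_{\bar q}^*$. The left-hand sides of (\ref{dsdz}) acquire the factor $c_0$. Apart from this, Lemma \ref{places}, Section \ref{diff} and the first two paragraphs of the proof of Theorem \ref{mr} hold as written, with $T$ in place of $X^q+X$ and $n$ in place of $q$. They reduce the problem to an automorphism with $\sigma(z)=\lambda z$ and $\sigma(x)=vx$. The identity $T(\lambda z)=v^mT(z)$ gives $\lambda^{p^i}=v^m$ whenever $c_i\neq0$. Hence $v^m=\lambda\in\F_{\bar q}^*$, and $\varphi_{0,0,v}^{-1}\,\sigma\in\Gal(K_T|\K(x))$.
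\end{proof}

For $m=1$ this is due to Montanucci and Zini \cite{MZ} when $p$ is odd, and to Fukasawa \cite{Fu} when $p=2$. For $q=\bar q^{\,k}$ with $k\geq2$ and $T=X+X^{\bar q}+\cdots+X^{\bar q^{k-1}}$, the field $K_T$ is the Galois subcover of $K$ studied in \cite[Proposition 6.3]{KMS}. The group of order $2(q/\bar q)^2m(\bar q-1)$ exhibited there is therefore its full automorphism group.

\end{document}
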